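\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\ve}{\varepsilon}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
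\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}

\title{Finite groups traced in weakly o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CM$ be a model of a weakly o-minimal theory. We prove that if a fixed formula cuts out the multiplication table of a finite group $G$ on some set of points of $M^d$, then $G$ embeds in an orthogonal group $O(N)$, where $N$ does not depend on $G$. Moreover, the subgroups whose coset relations are cut out by the formula are stabilizers of vectors. The converse holds over the real field. As an application, we show that no weakly o-minimal theory trace defines $\Q_p$, even locally. This settles the $p$-adic case of a conjecture of Walsberg, and reduces the whole conjecture to Hahn fields over $\R$ and $\C$.
\end{abstract}

\maketitle

\section{Introduction}

A group law that is partly visible in a tame structure tends to come from a classical group. Weil's group chunk theorem (see \cite{vdd}) produces an algebraic group from a birational group law, and the solution of Pillay's Conjecture (\cite{hpp}) attaches compact Lie groups to groups definable in o-minimal fields. More recently, Eleftheriou \cite{el} embedded every group definable in a weakly o-minimal non-valuational structure in a group definable in its o-minimal completion (\cite{wen}), and Chernikov \cite{ch} proved that externally definable $fsg$ groups in NIP structures are isomorphic to interpretable ones. In these results the operation is a definable function. Combinatorics presents a much weaker situation. The elements of a finite group are placed at arbitrary points of $\R^d$, and a semialgebraic relation holds of three of these points exactly when the third is the product of the first two. The relation may be open, and nothing is known about it away from the chosen points. In this paper we determine which groups arise in this way, and we apply the answer to fields.

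A complete theory $T$ of infinite linearly ordered structures is \emph{weakly o-minimal} if, in each of its models, the definable subsets of the line are finite unions of convex sets (\cite{mms}). The examples include all o-minimal theories and the theory of real closed valued fields (\cite{cd}). Following Walsberg \cite{w-notes, w1, w2}, we say that $T$ \emph{trace defines} a structure $\CO$ if there are $\CM\models T$ and $\tau:O\to M^d$ such that every definable $X\sub O^k$ is the preimage under $\tau$ of a definable subset of $M^{dk}$. If $d$ and $\tau$ may depend on $X$, then $T$ \emph{locally trace defines} $\CO$. Thus $\CO$ is locally trace definable in the theory of real closed fields when each of its relations is a restriction of a semialgebraic one.

Two kinds of earlier results come close to our problem. The finite subgroups of a \emph{definable} group in an o-minimal structure are controlled by the Euler characteristic (\cite{str}), but a trace need not lie in any definable group. Theorems of Elekes--Szab\'o type (\cite{bb, cps}) do recover a group from finite configurations, but they concern relations with finite fibers and, in higher dimension, points in general position. We assume neither.

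From now on, $\CM$ is a model of a weakly o-minimal theory $T$, and $\varphi(x,y,z;t)$ is a formula with $|x|=|y|=|z|=d$. Given a finite group $G$ and a map $\tau:G\to M^d$, we call a subgroup $H$ of $G$ \emph{traced} if there is $b\in M^{|t|}$ such that, for all $u,v,w\in G$,
$$\CM\models\varphi(\tau(u),\tau(v),\tau(w);b)\ \Longleftrightarrow\ Huv=Hw.$$
For $H=\{1\}$, this says that $\varphi$ cuts out the multiplication table of $G$.

\begin{theorem}\label{main}
There is $N\in\N$, depending only on $T$ and $\varphi$, with the following property. For every finite group $G$ and every $\tau:G\to M^d$, there is a homomorphism $\rho:G\to O(N)$ such that every traced subgroup of $G$ is the stabilizer of a vector in $\R^N$. In particular:
\begin{enumerate}
\item if $\{1\}$ is traced, then $G$ embeds in $O(N)$;
\item if $H_0<H_1<\dots<H_m$ are traced, then $m\le N$.
\end{enumerate}
\end{theorem}

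Conversely, the stabilizers of vectors in an $N$-dimensional orthogonal representation are traced by a single formula of the real field (Remark \ref{rem-converse}). So the theorem is a characterization. It shows that the groups with semialgebraic multiplication tables of bounded complexity are exactly those with an abelian subgroup of bounded index and bounded rank (Corollary \ref{cor-jordan}).

Our application concerns the following conjecture, stated for o-minimal structures in \cite[Section 4]{w-padic} and for weakly o-minimal theories in \cite{w-notes}.

\medskip
\noindent\textbf{Walsberg's Conjecture.} \emph{An infinite field that is trace definable in a weakly o-minimal theory is real closed or algebraically closed.}
\medskip

Walsberg excluded fields of positive characteristic (\cite[Proposition 7.4]{w-notes}), using the strong Erd\H{o}s--Hajnal property of distal structures (\cite{cs}). To our knowledge, it was not known whether even the theory of real closed fields trace defines $\Q_p$. Neither dp-rank nor the strong Erd\H{o}s--Hajnal property can decide this, since $\Q_p$ is itself dp-minimal and distal (\cite{dgl, simon}).

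\begin{theorem}\label{app}
Let $T$ be a weakly o-minimal theory.
\begin{enumerate}
\item $T$ does not locally trace define any infinite valued field of positive residue characteristic. In particular, it does not locally trace define the field $\Q_p$, or any finite extension of it.
\item Every infinite field that is trace definable in $T$ is elementarily equivalent to a Hahn field $\R((t^\Gamma))$ or $\C((t^\Gamma))$, where $\Gamma$ is a possibly trivial ordered abelian group such that $\Gamma/p\Gamma$ is finite for every prime $p$.
\end{enumerate}
\end{theorem}

The fields in (2) are real or algebraically closed exactly when $\Gamma$ is divisible. We do not settle the conjecture for the remaining ones, such as $\C((t))$. Remark \ref{rem-left} explains why they call for a different argument.

\medskip
\noindent\textbf{Outline of the strategy.} Our argument has a loose parallel in \cite{el}, where an element of the enveloping group is a class of generic factorizations, and the definable data are carried over to a Dedekind completion. Here a coset is represented by an infinite sequence of \emph{random} factorizations, which cuts out a type-definable subset of $M^d$. (Measures replace dimension also in the group chunk theorem of \cite{ch}.) The role of the completion is played by the linearly ordered space of types, in which each of these sets has a maximum. Comparing maxima orders the cosets, and a linear order is never invariant under a non-trivial finite group of translations. In Section \ref{sec-rep}, we prove an abstract theorem that turns such a failure of invariance into a representation of bounded dimension. In Section \ref{sec-wom}, we construct the order, approximate it by finitely many formulas, and deduce Theorem \ref{main}. Section \ref{sec-app} contains the proof of Theorem \ref{app}.

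\medskip
\noindent\textbf{Terminology/notation.} Definable sets may have parameters, whereas formulas have none unless they are displayed. We write $H<K$ if $H$ is a proper subgroup of $K$. Finite sets carry the uniform probability measure, and $\E$ denotes expectation. The indicator function of a set or formula $\theta$ is $1_\theta$. The residue field of a valuation $\nu$ on a field $K$ is $K\nu$, and valuations may be trivial.

\section{A representation theorem}\label{sec-rep}

This section involves no model theory. Its result is in the spirit of the arithmetic regularity lemmas for sets of bounded VC-dimension (\cite{afz, cpt}), but we need it for averages of such sets, and we give a direct proof.

Throughout, $G$ is a finite group and $L^2(G)$ is the space of real functions on $G$, with $\la f,f'\ra=\E_{w\in G}f(w)f'(w)$. The group acts orthogonally on it by $(\lambda_gf)(w)=f(g^{-1}w)$. For an invariant subspace $V$ and a subgroup $H$, we denote by $V^H$ the space of $H$-fixed vectors in $V$. So $L^2(G)^H$ consists of the functions that are constant on every coset $Hw$.

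\begin{defn}\label{def-family}
Let $m:(0,1)\to\N$ be a function. A set $\CC\sub L^2(G)$ is \emph{$m$-small} if, for every $\eta\in(0,1)$, it is covered by at most $m(\eta)$ closed balls of radius $\eta$ whose centers have norm at most $1$. A set $\CF\sub L^2(G)$ is an \emph{$m$-family} if
\begin{enumerate}
\item $\lambda_g\CF=\CF$ for every $g\in G$, and
\item there are $m$-small sets $\CC_e$, indexed by a finite non-empty set $E$, such that every $F\in\CF$ has the form $\E_{e\in E}f_e$, with $f_e$ in the convex hull of $\CC_e$.
\end{enumerate}
A subgroup $H$ is \emph{$\delta$-separated} by $\CF$ if, for every subgroup $K>H$, there is $F\in\CF\cap L^2(G)^H$ with $\dist(F,L^2(G)^K)>\delta$.
\end{defn}

\begin{theorem}\label{thm-rep}
For every $m$ and every $\delta\in(0,1)$ there is $N$ such that the following holds. If $G$ is a finite group and $\CF\sub L^2(G)$ is an $m$-family, then there is a homomorphism $\rho:G\to O(N)$ such that every subgroup that is $\delta$-separated by $\CF$ is the stabilizer of a vector.
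\end{theorem}

\begin{proof}
Let $\ve=\delta/2$ and $m_0=m(\ve/2)$, and fix an integer $N\ge 8m_0/\ve^2$.

\medskip
\noindent\textbf{Claim 1.} \emph{There is a subspace $U$ with $\dim U\le 4m_0/\ve^2$, such that $\dist(F,U)\le\ve$ for all $F\in\CF$.}

\begin{proof}[Proof of Claim 1]
Take a maximal sequence $F_1,\dots,F_k$ in $\CF$ in which each term is at distance more than $\ve$ from the span of the previous ones, and let $U$ be its span. We need to bound $k$, and may assume $k\geq 1$. The Gram--Schmidt process gives orthonormal $g_1,\dots,g_k$ with $\la F_i,g_i\ra>\ve$. Write $F_i=\E_ef_{i,e}$ as in Definition \ref{def-family}(2). For some $e$, we have $\sum_i\la f_{i,e},g_i\ra>k\ve$. Since $f_{i,e}$ lies in the convex hull of $\CC_e$, there is $f_i\in\CC_e$ with $\la f_i,g_i\ra\ge\la f_{i,e},g_i\ra$. Cover $\CC_e$ by at most $m_0$ balls of radius $\ve/2$, with set of centers $C$, and let $c_i\in C$ be within $\ve/2$ of $f_i$. By the Cauchy--Schwarz and Bessel inequalities,
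$$\Big(\frac{k\ve}{2}\Big)^2<\Big(\sum_i\la c_i,g_i\ra\Big)^2\le k\sum_{c\in C}\sum_i\la c,g_i\ra^2\le km_0.$$
Hence $k<4m_0/\ve^2$.
\end{proof}

\noindent\textbf{Claim 2.} \emph{There is a $G$-invariant subspace $V$ with $\dim V\le N$, such that $\dist(F,V)\le\delta$ for all $F\in\CF$.}

\begin{proof}[Proof of Claim 2]
Let $P$ be the orthogonal projection onto $U$, and $Q=\E_{g\in G}\lambda_gP\lambda_g^{-1}$. The operator $Q$ is self-adjoint, commutes with $G$, has its eigenvalues in $[0,1]$, and has trace $\dim U$. Let $V$ be the sum of its eigenspaces with eigenvalue at least $1/2$. Then $V$ is invariant and $\dim V\le 2\dim U\le N$. For $F\in\CF$, the invariance of $\CF$ gives
$$\tfrac12\dist(F,V)^2\le\la(1-Q)F,F\ra=\E_{g\in G}\dist(\lambda_g^{-1}F,U)^2\le\ve^2,$$
and the claim follows.
\end{proof}

Let $H$ be $\delta$-separated. Given $K>H$, take $F$ as in Definition \ref{def-family}, and let $F'$ be its orthogonal projection to $V$. This projection commutes with $G$, so $F'\in V^H$. Since $\|F-F'\|\le\delta$, we have $F'\notin V^K$. Thus each of the finitely many spaces $V^K$, for $K>H$, is a proper subspace of $V^H$. Some vector of $V^H$ lies in none of them, and its stabilizer is $H$. We let $\rho$ be the representation on $V$, enlarged by a trivial summand to have dimension $N$.
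\end{proof}

\section{Weakly o-minimal structures}\label{sec-wom}

We now return to $\CM$ and $\varphi$. Weak o-minimality of a theory is preserved by naming constants and by passing to a reduct that contains the order. We may therefore assume that the language is countable and has two constants $0\ne1$, and that $\CM$ is sufficiently saturated and strongly homogeneous. We will use the following standard results.

\begin{fact}\label{fact-vc}\
\begin{enumerate}
\item \textup{(\cite{mms, dgl})} $T$ has NIP; that is, every definable family of sets has finite VC-dimension.
\item \textup{(Dudley \cite{dud})} For every $D\in\N$ there is a function $m$ such that, for every finite group $G$ and every family of subsets of $G$ of VC-dimension at most $D$, the set of their indicator functions is $m$-small.
\end{enumerate}
\end{fact}

The group structure plays no role in (2), of course.

Let $A\sub M$ be countable. The convex components of an $A$-definable subset of $M$ are $A$-definable. Hence every type in $S_1(A)$ has a convex set of realizations, and $S_1(A)$ is linearly ordered. This order is our substitute for the Dedekind completion. For each $q\in S_1(A)$, the set $\{p:p\ge q\}$ is closed, because any $p<q$ contains a convex $A$-definable set that does not belong to $q$. If $D\sub M$ is non-empty and $A$-definable, then there is a greatest type containing $D$. It consists of the formulas over $A$ that hold on a non-empty final segment of $D$.

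We order $S_d(A)$ lexicographically. Given $p\ne q$, let $j$ be least such that their restrictions to $z_1,\dots,z_j$ differ, and let $c$ realize their common restriction to $z_1,\dots,z_{j-1}$. Then $p$ and $q$ induce two different types of $z_j$ over $Ac$, and we compare those. By homogeneity, the result does not depend on $c$. We obtain a linear order on $S_d(A)$ that depends only on the \emph{set} $A$, and automorphisms of $\CM$ respect these orders.

\begin{lemma}\label{lem-top}
Let $\bar y$ be a countable tuple of variables, and let $\psi_n(z;\bar y)$, $n\in\N$, be formulas with $|z|=d$, each of which implies the previous one. Let $Y\sub S_{\bar y}(\emptyset)$ be the closed set of all $\tp(\bar a)$ such that every $\psi_n(z;\bar a)$ is consistent. For every such $\bar a$, there is a greatest type $p_{\bar a}\in S_d(\bar a)$ containing all $\psi_n(z;\bar a)$. Moreover, the map
$$Y\to S_{\bar yz}(\emptyset),\qquad \tp(\bar a)\mapsto\tp(\bar a,c),\quad\text{where } c\models p_{\bar a},$$
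is Borel.
\end{lemma}

\begin{proof}
Let first $d=1$, and let $p_n$ be the greatest type over $\bar a$ containing $\psi_n(z;\bar a)$. Let $p$ be a cluster point of the sequence $(p_n)$ in the compact space $S_1(\bar a)$. Then $p$ contains all $\psi_n(z;\bar a)$. If $q$ also contains them, then $p_n\ge q$ for all $n$, and so $p\ge q$. Thus $p=p_{\bar a}$ exists, it is the only cluster point, and $p_n\to p_{\bar a}$. It follows that a formula $\theta(z;\bar a)$ belongs to $p_{\bar a}$ if and only if, for all large $n$, it holds on a non-empty final segment of $\psi_n(M;\bar a)$. For each $n$, this is a first-order condition on $\bar a$. So preimages of clopen sets under our map are Borel. As the language is countable, the map is Borel.

For $d>1$, apply the first case to the formulas $\exists z_2\dots z_d\,\psi_n$, and let $c_1$ realize the type obtained. All formulas $\psi_n(c_1,z_2,\dots,z_d;\bar a)$ are consistent, so by induction there is a greatest type over $\bar ac_1$ containing them. If $c'$ realizes it, then $\tp(c_1c'/\bar a)$ is the required type. The map in question is a composition of two Borel maps.
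\end{proof}

We now describe the random data that will represent cosets. Fix a formula $\chi(z;s)$ with $|z|=d$.

\begin{defn}\label{def-system}
A \emph{$\chi$-system} consists of a finite set $J$ with $|J|\ge2$ and, for every $\alpha\in J$, a point $c_\alpha\in M^d$ and a finitely supported probability measure $\mu_\alpha$ on $M^{|s|}$, such that
$$\CM\models\chi(c_\beta;a)\ \Longleftrightarrow\ \alpha=\beta$$
for all $\alpha,\beta\in J$ and all $a$ in the support of $\mu_\alpha$.

Its \emph{random array} is obtained as follows. Choose $\alpha_0,\alpha_1,\ldots\in J$ uniformly and independently. Given these, choose tuples $a_{ik}$, for $i,k\in\N$, independently, where $a_{ik}$ has law $\mu_{\alpha_i}$. Let $l_{ij}$ be the constant $1$ if $\alpha_i=\alpha_j$, and the constant $0$ otherwise. The array consists of all $a_{ik}$ and $l_{ij}$.

A \emph{test of size $r$} is a function $f=1_{\theta^+}-1_{\theta^-}$, where $\theta^+$ and $\theta^-$ are formulas in the entries $a_{ik}$, $l_{ij}$ with $i,j,k<r$.
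\end{defn}

The points $c_\alpha$ are not part of the array. The next proposition says that, nevertheless, a bounded part of the array reveals something about $\alpha_0$. It is here that the order is used. A related phenomenon for half-spaces is the bound on list replicability by sign-rank (see \cite{bhhlt}).

\begin{prop}\label{prop-test}
There are tests $f_1,\dots,f_n$, depending only on $T$ and $\chi$, such that for every $\chi$-system there is $q\le n$ for which the function
$$\alpha\mapsto\E[f_q\mid\alpha_0=\alpha]$$
has variance greater than $1/7$ on $J$.
\end{prop}

\begin{proof}
Consider a tuple $\bar a$ consisting of entries $a_{ik}\in M^{|s|}$ and $l_{ij}\in\{0,1\}$, for $i,j,k\in\N$. Write $i\sim j$ if $l_{ij}=1$, and let
$$X_i=\{c\in M^d:\text{ for all $j,k\in\N$, }\ \chi(c;a_{jk})\Leftrightarrow i\sim j\}.$$
Call $\bar a$ \emph{good} if $\sim$ is an equivalence relation and every $X_i$ is non-empty. The types of good tuples form a closed subset $\Omega$ of a type space over $\emptyset$. So $\Omega$ is compact and metrizable, and tests are continuous functions on it. For a good tuple, $X_i=X_j$ if $i\sim j$. Otherwise $X_i\cap X_j=\emptyset$, since $\chi(z;a_{i0})$ holds on $X_i$ and fails on $X_j$.

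Given permutations $\pi,\pi_0,\pi_1,\dots$ of $\N$, we may replace every $a_{ik}$ by $a_{\pi(i)\pi_i(k)}$ and every $l_{ij}$ by $l_{\pi(i)\pi(j)}$. These substitutions form a group $\Sigma$ of homeomorphisms of $\Omega$.

Let $A$ be the set of coordinates of a good tuple $\bar a$. By Lemma \ref{lem-top}, there is a greatest type $p_i\in S_d(A)$ realized in $X_i$. Define $\kappa_{ij}$ to be $1$, $0$ or $-1$, according as $p_i>p_j$, $p_i=p_j$ or $p_i<p_j$. This value depends only on $\tp(\bar a)$, and $\kappa_{ij}=0$ if and only if $i\sim j$.

\medskip
\noindent\textbf{Claim 1.} \emph{The functions $\kappa_{ij}$ are Borel on $\Omega$. If $\sigma\in\Sigma$ is given by $\pi,\pi_0,\pi_1,\dots$, then $\kappa_{ij}\circ\sigma=\kappa_{\pi(i)\pi(j)}$.}

\begin{proof}[Proof of Claim 1]
Let $\psi^i_n(z;\bar a)$ be the conjunction of the conditions defining $X_i$ whose two indices are at most $n$. The sets defined by $\psi^i_n\vee\psi^j_n$ decrease with $n$, and their intersection is $X_i\cup X_j$. Now $\kappa_{ij}=1$ if and only if $i\not\sim j$ and the greatest type realized in $X_i\cup X_j$ contains $\chi(z;a_{i0})$. By Lemma \ref{lem-top}, this is a Borel condition. Since $\kappa_{ij}=-\kappa_{ji}$, the first assertion follows. For the second, note that $\sigma$ does not change the set $A$, and that it replaces $X_i$ by $X_{\pi(i)}$.
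\end{proof}

Let $\CL$ be the set of all $\Sigma$-invariant Borel probability measures on $\Omega$ that give the clopen event $0\sim1$ measure at most $1/2$. It is compact in the weak topology.

\medskip
\noindent\textbf{Claim 2.} \emph{If $\zeta\in\CL$ and $r\ge2$, then $\int\kappa_{01}\,d\zeta=0$ and $\int\kappa_{01}\kappa_{0r}\,d\zeta\ge1/6$.}

\begin{proof}[Proof of Claim 2]
The first equality follows by exchanging the indices $0$ and $1$. For any three elements of a linear order, the sum
$$\kappa_{01}\kappa_{0r}+\kappa_{10}\kappa_{1r}+\kappa_{r0}\kappa_{r1}$$
equals $1$, unless all three coincide, in which case it equals $0$. Indeed, if they are distinct, then the greatest and the least contribute $1$ each, and the middle one contributes $-1$. If exactly two coincide, then only the third contributes. So the integral of the sum is at least $1/2$. By Claim 1, its three terms have the same integral.
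\end{proof}

For $r\ge2$, fix $\sigma_r\in\Sigma$ with
$$\pi(0)=0,\qquad \pi(i)=r-1+i\ \text{ for }1\le i<r,\qquad \pi_0(k)=r+k\ \text{ for }k<r.$$
For a test $f$ of size $r$, let
$$D_f(\zeta)=\int f\cdot(f\circ\sigma_r)\,d\zeta-\Big(\int f\,d\zeta\Big)^2.$$
This is a continuous function of $\zeta\in\CL$.

\medskip
\noindent\textbf{Claim 3.} \emph{There are tests $f_1,\dots,f_n$ such that, for every $\zeta\in\CL$, we have $D_{f_q}(\zeta)>1/7$ for some $q$.}

\begin{proof}[Proof of Claim 3]
Fix $\zeta\in\CL$ and let $\ve=1/200$. Borel subsets of $\Omega$ can be approximated in measure by clopen sets, and clopen sets are given by formulas. Hence there is a test $f$, of some size $r\ge2$, with $\int|f-\kappa_{01}|\,d\zeta<\ve$. By invariance and Claim 1, also $\int|f\circ\sigma_r-\kappa_{0r}|\,d\zeta<\ve$. All these functions are bounded by $1$, so Claim 2 gives
$$D_f(\zeta)\ge\tfrac16-2\ve-\ve^2>\tfrac17.$$
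Thus the open sets $\{\zeta:D_f(\zeta)>1/7\}$ cover $\CL$, and finitely many of them suffice.
\end{proof}

Finally, consider a $\chi$-system. Its random array is always good, since $c_{\alpha_i}\in X_i$. The law $\zeta$ of its type is $\Sigma$-invariant, and $0\sim1$ has probability $1/|J|$. So $\zeta\in\CL$. Let $f$ be a test of size $r$, and $F(\alpha)=\E[f\mid\alpha_0=\alpha]$. The entries read by $f$ and those read by $f\circ\sigma_r$ involve different tuples $a_{ik}$, and they share no label $\alpha_i$ other than $\alpha_0$. Given $\alpha_0$, these two blocks of entries are therefore independent and identically distributed. Hence
$$D_f(\zeta)=\E_{\alpha\in J}F(\alpha)^2-\big(\E_{\alpha\in J}F(\alpha)\big)^2,$$
which is the variance of $F$. We conclude by Claim 3.
\end{proof}

We can now combine Proposition \ref{prop-test} with Section \ref{sec-rep}.

\begin{proof}[Proof of Theorem \ref{main}]
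Let $s=(x,y,t)$ and $\chi(z;s)=\varphi(x,y,z;t)$. Let $f_1,\dots,f_n$ be given by Proposition \ref{prop-test}, and view them all as tests of the same size $r$. Fix $G$ and $\tau$.

Let $E$ be the set of all $r\times r$ matrices $e=(e_{ik})_{i,k<r}$ with entries in $G$. For $e\in E$, let $\CC_e$ consist of all functions on $G$ of the form
$$w\mapsto f_q\Big(\big(u_{ik},\tau(e_{ik}w),b_{ik}\big)_{i,k<r},\,(l_{ij})_{i,j<r}\Big),$$
where $q\le n$, and $u_{ik}\in M^d$, $b_{ik}\in M^{|t|}$, $l_{ij}\in\{0,1\}$ are arbitrary parameters not depending on $w$. Let $\CF$ be the set of all functions $\E_{e\in E}h_e$, with $h_e$ in the convex hull of $\CC_e$.

\medskip
\noindent\textbf{Claim 1.} \emph{$\CF$ is an $m$-family, for some $m$ depending only on $T$ and $\varphi$.}

\begin{proof}[Proof of Claim 1]
Every member of $\CC_e$ is a difference of two indicator functions. The corresponding subsets of $G$ are preimages, under the map $w\mapsto(\tau(e_{ik}w))_{i,k<r}$, of members of $2n$ fixed definable families. Taking preimages does not increase VC-dimension. By Fact \ref{fact-vc}, we obtain a function $m$, independent of $G$, $\tau$ and $e$, such that $\CC_e$ is $m$-small. (As centers we may take members of $\CC_e$, after halving the radius.) Moreover, $\lambda_g\CC_e=\CC_{eg^{-1}}$, where $eg^{-1}=(e_{ik}g^{-1})$. Since $e\mapsto eg^{-1}$ permutes $E$, the set $\CF$ is invariant.
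\end{proof}

\noindent\textbf{Claim 2.} \emph{Every traced subgroup is $\delta$-separated by $\CF$, where $\delta=(7n)^{-1/2}$.}

\begin{proof}[Proof of Claim 2]
Let $H$ be traced, with parameter $b$, and let $K>H$. For a right coset $\alpha$ of $H$, let $c_\alpha$ be the image under $\tau$ of any of its elements. Let $\mu_\alpha$ be the law of $(\tau(u),\tau(v),b)$, where $(u,v)$ is uniformly distributed among the pairs with $uv\in\alpha$. For $w\in G$, let $J_w$ be the set of right cosets of $H$ contained in $Kw$. Since $H$ is traced and $H<K$, these data make $J_w$ into a $\chi$-system, which depends only on $Kw$. Define
$$F_q(w)=\E[f_q\mid\alpha_0=Hw],$$
where the expectation is taken in the system $J_w$. Then $F_q\in L^2(G)^H$.

The square of $\dist(F_q,L^2(G)^K)$ is the average, over the cosets $Kw$, of the variance of $F_q$ on $Kw$. By Proposition \ref{prop-test}, on each coset one of these $n$ variances exceeds $1/7$. Therefore
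$$\sum_{q\le n}\dist(F_q,L^2(G)^K)^2>\tfrac17,$$
and $\dist(F_q,L^2(G)^K)>\delta$ for some $q$.

It remains to see that $F_q\in\CF$. Let $\gamma_0=1$, and choose $\gamma_1,\dots,\gamma_{r-1}\in K$, $\eta_{ik}\in H$ and $e_{ik}\in G$ uniformly and independently. Set
$$\alpha_i=H\gamma_iw,\qquad a_{ik}=\big(\tau(\eta_{ik}\gamma_ie_{ik}^{-1}),\ \tau(e_{ik}w),\ b\big).$$
Then $\alpha_0=Hw$, and $\alpha_1,\dots,\alpha_{r-1}$ are uniform and independent in $J_w$. Fix the $\gamma_i$. The two group elements appearing in $a_{ik}$ have product $\eta_{ik}\gamma_iw$, which is uniform in $\alpha_i$, and the second factor $e_{ik}w$ is uniform in $G$ and independent of this product. Hence the $a_{ik}$ are independent, with laws $\mu_{\alpha_i}$. So $F_q(w)$ is the expectation of $f_q$ on this block.

Now $\alpha_i=\alpha_j$ if and only if $H\gamma_i=H\gamma_j$, so $l_{ij}$ does not depend on $w$. Neither do the first and third components of $a_{ik}$. For fixed $e$, $\gamma_i$ and $\eta_{ik}$, the value of $f_q$ is thus a function of $w$ that lies in $\CC_e$. Averaging first over the $\gamma_i$ and $\eta_{ik}$, and then over $e$, we get $F_q\in\CF$.
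\end{proof}

Theorem \ref{thm-rep} now yields $N$ and $\rho$. Clause (1) is immediate. For (2), let $H_i$ be the stabilizer of $\xi_i$. For $i<m$, the vector $\xi_i$ is fixed by $H_i$ but not by $H_{i+1}$. So the fixed spaces of $H_0,\dots,H_m$ in $\R^N$ strictly decrease, and $m\le N$.
\end{proof}

\begin{remark}\label{rem-converse}
Let $\rho:G\to O(N)$ be a homomorphism, and let $H$ be the stabilizer of $\xi\in\R^N$. Then $Huv=Hw$ if and only if $(\rho(u)\rho(v))^{\top}\xi=\rho(w)^{\top}\xi$. So all stabilizers are traced in the real field, with $\tau=\rho$, by the single formula $(xy)^\top t=z^\top t$.
\end{remark}

Define the \emph{sign rank} of a finite group $G$ as the least $k$ for which there are $a,b,c:G\to\R^k$ such that $\sum_{i\le k}a_i(u)b_i(v)c_i(w)$ is positive when $uv=w$, and negative otherwise.

\begin{cor}\label{cor-jordan}
For a class $\mathcal G$ of finite groups, the following are equivalent.
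\begin{enumerate}
\item In some model of a weakly o-minimal theory, a single formula cuts out the multiplication tables of all groups in $\mathcal G$.
\item The same holds in the ordered field of real numbers.
\item The groups in $\mathcal G$ have bounded sign rank.
\item There is $N$ such that all groups in $\mathcal G$ embed in $O(N)$.
\item There is $k$ such that every group in $\mathcal G$ has an abelian subgroup of index at most $k$ that is generated by $k$ elements.
\end{enumerate}
\end{cor}

\begin{proof}
For (3)$\Rightarrow$(2), take $\tau=(a,b,c)$. The implication (2)$\Rightarrow$(1) is trivial, and (1)$\Rightarrow$(4) is Theorem \ref{main}(1). For (4)$\Rightarrow$(3), let $\rho$ be an embedding and use $\tr(\rho(u)\rho(v)\rho(w)^\top)-N+\ve$, for a small $\ve>0$. This is a sum of $N^3+1$ products of the required form. The implication (4)$\Rightarrow$(5) is Jordan's theorem, together with the fact that a finite abelian subgroup of $U(N)$ is diagonalizable, and hence generated by $N$ elements. Under (5), the abelian subgroup embeds in $U(k)$, and the induced representation embeds the group in $U(k^2)\le O(2k^2)$.
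\end{proof}

The bound $N$ comes from a compactness argument, which leads to the following question.

\begin{question}
How does the least dimension of a faithful representation of a finite group grow with its sign rank?
\end{question}

\section{Walsberg's Conjecture}\label{sec-app}

We prove Theorem \ref{app} by means of Claims \ref{cl-chain}, \ref{cl-res} and \ref{cl-hahn} below. The first two need only Theorem \ref{main}. The third also uses Johnson's theorem on fields of finite dp-rank.

\subsection{Preliminaries}
The \emph{Shelah expansion} $\CO^{Sh}$ of a structure $\CO$ is its expansion by all externally definable sets.

\begin{fact}[Walsberg \cite{w1, w2}]\label{fact-trace}
Suppose that a weakly o-minimal theory $T$ trace defines $\CO$. Then $\CO$ has finite dp-rank, and $T$ trace defines every structure interpretable in $\CO^{Sh}$.
\end{fact}

Indeed, $T$ is dp-minimal (\cite{dgl}), finiteness of dp-rank passes to trace definable structures, and trace definability is transitive. Moreover, the theory of an NIP structure trace defines everything interpretable in its Shelah expansion.

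\begin{fact}\label{fact-val}
Let $K$ be an infinite field.
\begin{enumerate}
\item \textup{(Johnson \cite{jo}; see also \cite{hhj})} If $K$ has finite dp-rank, then it is real closed, algebraically closed, or has a non-trivial definable henselian valuation.
\item \textup{(Jahnke \cite{ja})} If $K$ has NIP and $\nu$ is a henselian valuation on $K$ such that $K\nu$ is not separably closed, then $\nu$ is definable in $K^{Sh}$.
\item \textup{(\cite[Section 4.4]{ep})} The canonical henselian valuation $\nu$ of $K$ satisfies one of the following:
\begin{enumerate}
\item $K\nu$ is not separably closed and has no non-trivial henselian valuation;
\item $K\nu$ is separably closed, and no proper coarsening of $\nu$ has a separably closed residue field.
\end{enumerate}
\item \textup{(F. K. Schmidt; \cite[Section 4.4]{ep})} If $K$ is not separably closed, then any two non-trivial henselian valuations on $K$ have a common non-trivial coarsening.
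\end{enumerate}
\end{fact}

\subsection{The proof of Theorem \ref{app}}
We fix a weakly o-minimal theory $T$ and a prime $p$, and write $\ord_p$ for the $p$-adic valuation on $\Z$.

\begin{claim}\label{cl-chain}
There are no $\CM\models T$ and $\tau:\Z\to M^d$ such that the relation
$$\ord_p(u+v-w)\ge\ord_p(c)$$
on $\Z^4$ is the preimage under $\tau$ of a definable set.
\end{claim}

\begin{proof}
Suppose that it is the preimage of the set defined by $\varphi(x,y,z;t_1,b_0)$, where $b_0$ is a tuple of parameters. Let $N$ be given by Theorem \ref{main} for $\varphi$, and let $G=\Z/p^{N+1}\Z$. Map $G$ to $M^d$ by applying $\tau$ to least non-negative representatives. For $0\le n\le N+1$, the subgroup $p^nG$ is traced, with parameter $(\tau(p^n),b_0)$. These $N+2$ subgroups form a chain, contradicting Theorem \ref{main}(2).
\end{proof}

Observe also that $T$ cannot locally trace define a group containing $(\Z/p\Z)^n$ for every $n$. Indeed, one formula would then cut out the multiplication tables of all these subgroups, contrary to Corollary \ref{cor-jordan}.

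\begin{claim}\label{cl-res}
$T$ does not locally trace define an infinite valued field $(K,\nu)$ of residue characteristic $p$.
\end{claim}

\begin{proof}
If $K$ has characteristic $p$, apply the above observation to its additive group. Otherwise, $\Z\sub K$, we have $\nu(p)>0$, and $\nu(a)=\ord_p(a)\nu(p)$ for every non-zero $a\in\Z$. So the definable relation $\nu(u+v-w)\ge\nu(c)$ restricts on $\Z$ to the relation of Claim \ref{cl-chain}.
\end{proof}

The valuation of a finite extension of $\Q_p$ is definable in the language of rings. Theorem \ref{app}(1) follows, and we turn to (2).

\begin{claim}\label{cl-hahn}
Suppose that $T$ trace defines an infinite field $K$, and let $\nu$ be the canonical henselian valuation of $K$. Then $K\nu$ is real closed, or algebraically closed of characteristic $0$.
\end{claim}

\begin{proof}
By Claim \ref{cl-res} for the trivial valuation, $K$ has characteristic $0$. By Facts \ref{fact-trace} and \ref{fact-val}(2), if $\nu'$ is any henselian valuation on $K$ whose residue field is not separably closed, then $T$ trace defines $(K,\nu')$ and $K\nu'$. In that case, $K\nu'$ has finite dp-rank, and it has characteristic $0$ by Claim \ref{cl-res}.

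In case (a) of Fact \ref{fact-val}(3), this applies to $\nu'=\nu$. By Fact \ref{fact-val}(1), $K\nu$ is real closed.

In case (b), we need to show that $K\nu$ has characteristic $0$. Suppose that it has characteristic $p$. Let $\nu_0$ be the coarsening of $\nu$ obtained by inverting $p$ in the valuation ring, and let $L=K\nu_0$. This coarsening is proper, so $L$ is not separably closed. Hence $T$ trace defines $L$, and $L$ has finite dp-rank. The valuation $\bar\nu$ induced by $\nu$ on $L$ is non-trivial and henselian. By the choice of $\nu_0$, all its non-trivial coarsenings have residue characteristic $p$. The field $L$ is not real closed: by Hensel's lemma, $X^2-X+2p$ has a root in $L$, and so $1-8p$ is a square.

By Fact \ref{fact-val}(1), $L$ has a non-trivial definable henselian valuation $\nu_1$. By Fact \ref{fact-val}(4), $\nu_1$ refines a non-trivial coarsening of $\bar\nu$, and therefore has residue characteristic $p$. But $T$ trace defines $(L,\nu_1)$, contradicting Claim \ref{cl-res}.
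\end{proof}

To finish the proof of Theorem \ref{app}(2), let $\Gamma$ be the value group of $\nu$. By Claim \ref{cl-hahn} and the Ax--Kochen--Ershov theorem, $K$ is elementarily equivalent to $\R((t^\Gamma))$ or $\C((t^\Gamma))$. For each prime $p$, the group $K^\times/(K^\times)^p$ is interpretable in $K$, and hence trace definable in $T$. It is abelian and killed by $p$, so it is finite, by the observation preceding Claim \ref{cl-res}. Its quotient $\Gamma/p\Gamma$ is then finite too. \qed

\medskip
We close with two remarks.

\begin{remark}\label{rem-left}
Our argument treats one formula at a time, and the divisibility conditions on the value group of $\C((t))$ are traces when taken one at a time. Let $\nu$ be the $t$-adic valuation, and $\sigma_n$ the automorphism of $\C((t))$ given by $t\mapsto e^{2\pi i/n}t$. For $a\ne0$, we have
$$n\mid\nu(a)\ \Longleftrightarrow\ \nu(\sigma_n(a)-a)>\nu(a).$$
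Hence, for every polynomial $f$ over $\Z$, the condition $n\mid\nu(f(\bar x))$ is the preimage, under $x\mapsto(x,\sigma_n(x))$, of a set definable in the valued field of complex Puiseux series. That field is interpretable in a real closed valued field. To exclude $\C((t))$ by means of these conditions, one would have to use infinitely many $n$ together.
\end{remark}

\begin{remark}
Theorem \ref{app}(1) shows that the combinatorics of $p$-adic semialgebraic relations does not reduce to that of real semialgebraic ones, although both fields are distal and dp-minimal. The relation in Claim \ref{cl-chain} has four variables, and the proof uses in an essential way that $u$ and $v$ are encoded separately. We do not know whether there is a binary example, such as the incidence relation between points and lines modulo powers of $p$.
\end{remark}

\end{document}
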